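# The Computational Price of Optimal Penalty Bounds for High-dimensional Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penalized least-squares estimators satisfy prediction bounds for every design matrix. We ask how close these estimators, or any polynomial-time method, can come to the minimax risk of the design at hand. For composite penalties such as the elastic net, least squares loses a factor of order at most $\sqrt n$, and under the planted clique conjecture every polynomial-time estimator loses $n^{1/2-o(1)}$. For the $\ell_1$-penalty, the lasso loses a factor of order at most $\log\log p$. Under the bipartite planted clique conjecture, no polynomial-time estimator reduces this to a constant, and under a quasi-polynomial form of that conjecture, the order $\log\log p$ is exact. We also exhibit a polynomial gap for a fixed, explicit norm with identity design. Thus, a tractable convex constraint does not make minimax estimation tractable, and standard estimators already attain essentially the best worst-case ratios available in polynomial time.

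## 1 Introduction

Penalty bounds, also called slow rate bounds, control the prediction error of an estimator through the penalty value of the regression vector and need no condition on the design. Lederer, Yu and Gaynanova [13] proved such bounds for a large family of composite norm penalties. For the lasso, these bounds are nearly unimprovable on the worst designs. But one has to predict with a particular design, and correlations can make that task much easier than the worst case [8]. The natural benchmark is therefore the minimax risk *of the given design* over a ball of the penalty.

Can this benchmark be attained efficiently? There is reason for optimism, since the parameter set is convex and the maximum likelihood estimator solves a convex program. The familiar gaps between statistics and computation arise for non-convex classes, where even the likelihood is hard to maximize.

In this paper, we show that the answer is negative under planted clique assumptions, and we determine the size of the gap. It is $n^{1/2-o(1)}$ for composite penalties and of order $\log\log p$ for the $\ell_1$-penalty. In both cases, least squares matches the lower bound. The lower bounds apply to all polynomial-time algorithms, with no restriction on their output.

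The rest of this section fixes the setting and reviews earlier work. Section 2 contains the main theorems, Section 3 treats specific penalties, and Section 4 discusses open questions. All proofs are in the Appendix.

### Setting and Notation

**Model.** We observe
$$Y=X\beta^*+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),$$
with an arbitrary fixed $X\in\mathbb R^{n\times p}$, $p\ge16$. We write $\|\cdot\|$ for the Euclidean norm and $C,c$ for positive universal constants. For a norm $\Omega$ on $\mathbb R^p$ and $r>0$, the minimax prediction risk is
$$R^*:=\inf_{\widehat\mu}\ \sup_{\Omega(\beta^*)\le r}\mathbb E\|\widehat\mu(Y)-X\beta^*\|^2 .$$

**Estimators.** We consider least squares in constrained and in penalized form:
$$\widehat\beta_r\in\operatorname*{arg\,min}_{\Omega(\beta)\le r}\|Y-X\beta\|^2,\qquad \widehat\beta^\lambda\in\operatorname*{arg\,min}_{\beta}\big\{\|Y-X\beta\|^2+2\lambda\Omega(\beta)\big\}.$$
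A general algorithm receives $(X,\Omega,r,\sigma,Y)$ and returns any $\widehat\mu\in\mathbb R^n$. It has *ratio* $\rho=\rho(n,p)$ for a family of penalties if, for all inputs and all $\beta^*$ with $\Omega(\beta^*)\le r$,
$$\mathbb E\|\widehat\mu-X\beta^*\|^2\le\rho\,(R^*+\sigma^2\log p).\tag{1}$$
The allowance $\sigma^2\log p$ is the cost of selecting one variable. Algorithms may be randomized. We work with real arithmetic and exact Gaussian sampling; see [15] for the discretization of such reductions.

**Computational Assumptions.** We use search versions of the following conjectures. An algorithm succeeds if it finds the planted vertices with probability at least $1/2$ for all large $m$.

- **(PC)** For every $\delta>0$, no polynomial-time algorithm finds a clique of size $3\lceil m^{1/2-\delta}\rceil$ planted at random in $G(3m,1/2)$.
- **(PB)** For every $\delta>0$ and $\alpha\ge1$, with $m'=\lceil m^\alpha\rceil$, no polynomial-time algorithm finds a $\lceil m^{1/2-\delta}\rceil\times\lceil m'^{1/2-\delta}\rceil$ biclique planted at random in an $m\times m'$ bipartite graph with edge probability $1/2$.
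- **(PB+)** Statement (PB) holds for running time $m^{O(\sqrt{\log m})}$.

Here (PC) is the standard planted clique conjecture, and (PB) is its bipartite form from [3]. The best known algorithms take time $m^{O(\log m)}$. Only the last claim of Theorem 2.2 uses the strengthening (PB+).

### Relations to Existing Literature

Minimax rates over $\ell_1$-balls are known for well-conditioned and for least favorable designs [1, 25]. The closest predecessor of our work is Zhang [29], who treated arbitrary designs. His projected nearest neighbor estimator is within $O(\sqrt{\log p})$ of $R^*$, and its polynomial-time version is within $O(\log p)$. Theorem 2.2 replaces these factors by $\log\log p$ whenever $R^*\ge\sigma^2\log p$, and it shows that one cannot go further.

Over general convex sets, least squares can be suboptimal by a power of $n$ [7, 29]. Prasadan and Neykov [23] bound the loss by $\sqrt n$ up to logarithms. Chatterjee [7] asked for an estimator that is minimax on every convex set, and Neykov [17] constructed an inefficient one. Efficient near-optimal estimators are known for special classes of sets [11, 18, 19], and the existence of a tractable replacement for least squares is posed as a central question in [19]. Theorems 2.1 and 3.2 answer it negatively in general.

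Reductions from planted clique entered statistics with [2], and we use the Gaussianization device of [4, 15]. Earlier hardness results for prediction, such as [5, 30], concern the non-convex class of sparse vectors. Chandrasekaran and Jordan [6] quantify the loss from relaxing an intractable convex set to a tractable one. In our results, the tractable set is itself the parameter space. We know of no earlier gap of this kind.

Several ingredients have precedents. Milman and Szarek [16] compared the localized width of a polytope with its global covering entropy up to polylogarithmic factors. Gaussian channels are used to study widths in [21, 28]. Lemma A.6 is modeled on regular $M$-positions [22]. Lemma A.7 uses conditioning on samples in the spirit of [24] and a variance bound related to [12]. The forest in the proof of Theorem 2.2 is inspired by the tree operators of Lifshits [14].

## 2 General Results

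We start with the elastic net norms
$$\Omega_t(\beta):=\|\beta\|_1+\sqrt t\,\|\beta\|,\qquad t\in\{1,\dots,p\},$$
which are among the simplest composite penalties in [13].

**Theorem 2.1 (Composite penalties).** *For every norm, $\widehat\beta_r$ has ratio $C\sqrt n$. Under (PC), for every $\delta>0$, no polynomial-time algorithm has ratio $n^{1/2-\delta}$ for the norms $\Omega_t$.*

The hard designs have entries $\pm1$ and $p\le n^3$. Their minimax risk is polylogarithmic in $n$, while no efficient algorithm has risk below $n^{1/2-\delta}$ on all of them.

For the $\ell_1$-penalty, the gap is far smaller, but it does not vanish.

**Theorem 2.2 (The $\ell_1$-penalty).** *Let $\Omega=\|\cdot\|_1$.*

1. *The lasso $\widehat\beta_r$ has ratio $C\log\log p$.*
2. *Under (PB), no polynomial-time algorithm has a constant ratio.*
3. *Under (PB+), no polynomial-time algorithm has ratio $c\log\log p$.*

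Both lower bounds hide a single direction in the set of possible means. One direction is almost free for an estimator that knows it, but finding it reveals a planted clique. The difficulty is to generate a response with the right law without knowing that direction. In Theorem 2.1, one further vertex of the graph supplies the response. Theorem 2.2 needs a much stronger signal. There, we draw the response first, build the design around it, and conceal the resulting dependence among decoy columns.

The upper bounds follow from one unconditional result. Let $N\ge16$ be such that some $N$ points of $\{X\beta:\Omega(\beta)\le1\}$ have a convex hull containing $\{X\beta:\Omega(\beta)\le1/2\}$. A $1/2$-net shows that $N=16\vee5^n$ always works. For the lasso, $N=2p$ works.

**Theorem 2.3 (Penalty bound).** *For every $X,\Omega,r,\sigma$ and every $\beta^*$ with $\Omega(\beta^*)\le r$,*
$$\mathbb E\|X(\widehat\beta_r-\beta^*)\|^2\le C\Big(R^*\log\log N+\sigma\sqrt{R^*\log N}\Big).$$
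*The same bound, with an additional term $C\sigma^2$, holds for $\widehat\beta^\lambda$ with*
$$\lambda=\frac2r\,\mathbb E\max_{\Omega(\beta)\le r}\Big\{\langle\varepsilon,X\beta\rangle-\frac12\|X\beta\|^2\Big\}.$$

This tuning parameter is deterministic, reflects the correlations in $X$, and can be approximated by simulation.

## 3 Examples

**Lasso, group lasso, and nuclear norm.** For the lasso, Theorem 2.3 gives the risk bound $C(R^*\log\log p+\sigma^2\log p)$. For the group lasso with $G$ groups of size at most $g$, one can take $\log N\le C(g+\log G)$. For the nuclear norm of $d\times d$ matrices, nets of the two unit spheres give $\log N\le Cd$. The risk is then at most $C(R^*\log d+\sigma^2d)$ for every design.

**Elastic net, slope, and generalized lasso.** The lower bound in Theorem 2.1 uses only two properties of the parameter set. It contains the uniform probability vector on any $t$ coordinates, and its elements satisfy
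$$\|\beta\|_1\le3,\qquad\|\beta\|\le3/\sqrt t.\tag{2}$$
The same lower bound therefore holds for the usual elastic net constraint $\|\beta\|_1+t\|\beta\|^2\le2$ and for the slope norm $\|\beta\|_1+t\|\beta\|_\infty$. It also holds for generalized lasso penalties $\|M\beta\|_1$. To see this, take $\|\beta\|_1+\sqrt{3t}\,\mathbb E_z|\langle z,\beta\rangle|$, where $z$ ranges over a four-wise independent family of sign vectors of polynomial size, and use $\|\beta\|/\sqrt3\le\mathbb E_z|\langle z,\beta\rangle|\le\|\beta\|$. In particular, the efficient near-optimal estimators for symmetric norms in [19] have no analog for arbitrary designs.

**Bridge penalties.** For $\Omega=\|\cdot\|_q$ with $q\ge2$, efficiently computable linear estimators are minimax up to a logarithmic factor [11]. Theorem 2.2 covers $q=1$. Every exponent in between is hard.

**Theorem 3.1.** *Under (PB), for every $q\in(1,2)$ there is a $\delta>0$ such that no polynomial-time algorithm has ratio $n^\delta$ for $\|\cdot\|_q$.*

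**Sparse and low-rank matrices.** So far, the hard graph has been encoded in the design. The next example has nothing hidden in the parameter set. Let $\beta$ be a $d\times d$ matrix, $n=p=d^2$, and $X=I_n$. For $\delta\in(0,1/12)$ and $\kappa=\lceil d^{1/2-\delta}\rceil$, set
$$\Omega(\beta)=\|\beta\|_{\rm nuc}+\frac1{\sqrt\kappa}\sum_{i=1}^d\big(\|\beta_{i\cdot}\|+\|\beta_{\cdot i}\|\big),\qquad r=8\kappa,\qquad\sigma=\log d .$$

**Theorem 3.2.** *Under (PC), no polynomial-time algorithm satisfies (1) with $\rho=n^{1/12-\delta}$ along this fixed sequence of problems.*

## 4 Discussion

Penalty bounds show that generic estimators predict consistently without conditions on the design. Our results add that these estimators are as close to design-wise optimal as a polynomial-time method can be guaranteed to be. This holds up to a constant for the lasso and up to $n^{o(1)}$ for composite penalties. The results also separate penalties that look alike in [13]: adding a Euclidean term to the $\ell_1$-norm raises the price from doubly logarithmic to polynomial.

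The lower bounds are conditional and concern the worst design. The upper bounds assume Gaussian noise and known $r$ and $\sigma$. We do not know whether (PC) alone suffices for Theorem 2.2(2), or what the largest possible gap is for a fixed sequence of tractable convex sets.

## Appendix A: Proofs

Lemmas A.1–A.3 serve the lower bounds, and Lemmas A.4–A.7 serve Theorem 2.3. The two parts can be read independently.

**Conventions for the reductions.** In the bipartite problem, $S$ and $T$ denote the planted left and right vertices. In the clique problem, we split the vertices into fixed parts $I_1,I_2,I_3$ of size $m$, and $S$ and $T$ denote the clique vertices in $I_1$ and $I_2$. With $\kappa=\lceil m^{1/2-\delta}\rceil$ and probability $1-o(1)$, each part contains between $\kappa/2$ and $2\kappa$ clique vertices. We condition on the planted vertices throughout. Since solutions can be verified, a reduction may try polynomially many guesses. We thus treat $|S|$, $|T|$, and one planted vertex as known.

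We use Chevet's inequality [27, Section 8.7]: for a standard Gaussian matrix $G$ with $n$ rows, a standard Gaussian vector $g$, and a bounded set $\mathcal U$,
$$\mathbb E\sup_{u\in\mathcal U}\|Gu\|\le\sqrt n\sup_{u\in\mathcal U}\|u\|+\mathbb E\sup_{u\in\mathcal U}\langle g,u\rangle.\tag{3}$$

**Conventions for the penalty bound.** Let $\xi\sim\mathcal N(0,I_n)$ be independent of a bounded random vector $V$. Write
$$\mathcal I(V):=I(V;V+\xi),\qquad M(V):=\mathbb E\operatorname{Cov}(V\mid V+\xi),$$
where $I(\cdot\,;\cdot)$ is mutual information. For a compact convex set $K\ni0$, define
$$\mathcal B(K):=\sup_{V\in K}\operatorname{tr}M(V),\qquad\mathcal C(K):=\max_{V\in K}\mathcal I(V),\qquad\Lambda(K):=\mathbb E\max_{v\in K}\big\{\langle\xi,v\rangle-\tfrac12\|v\|^2\big\}.$$
As a supremum of Bayes risks, $\mathcal B(K)$ is at most the minimax risk over $K$.

The I-MMSE formula [10, 20] states that $\frac d{dt}\mathcal I((I_n+tE)V)|_{t=0}=\operatorname{tr}(EM(V))$. The Bayes risk $a^{-2}\operatorname{tr}M(aV)$ is non-increasing in $a$. Integration therefore gives, for $a\ge1$,
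$$\tfrac{1-a^{-2}}2\operatorname{tr}M(aV)\le\mathcal I(aV)-\mathcal I(V)\le\tfrac{a^2-1}2\operatorname{tr}M(V),\qquad\operatorname{tr}M(V)\le2\mathcal I(V).\tag{4}$$
Also, $\mathcal C(aK)\le a^2\mathcal C(K)$ and $\mathcal B(aK)\le a^2\mathcal B(K)$. Adding an independent vector to $V$ increases both $\mathcal I$ and $M$, and $M$ is concave in the law of $V$.

Finally, let $g$ be standard Gaussian and $U$ any random element. Talagrand's inequality [26], applied conditionally on $U$, gives a standard Gaussian $g'$ independent of $U$ with
$$\mathbb E\|g-g'\|^2\le2I(g;U),\quad\text{and hence}\quad\mathbb E\big\|\mathbb E[f(g)\mid U]-\mathbb Ef(g)\big\|^2\le2I(g;U)\tag{5}$$
for every 1-Lipschitz map $f:\mathbb R^n\to\mathbb R^n$.

### A.1 Auxiliary Lemmas

**Lemma A.1.** *With probability $1-o(1)$ over the graph, the planted vertices can be recovered in polynomial time from any vector $u$ with $\|u-1_S\|^2\le|S|/40$.*

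**Lemma A.2 ([4, 15]).** *Let $\nu\in\mathbb R^L$ with $\|\nu\|\le1/\log m$. There is an efficient randomized map from bits to $\mathbb R^L$ that sends $1$ to $\mathcal N(\nu,I_L)$ and sends a fair bit to a law within total variation $e^{-c\log^2m}$ of $\mathcal N(0,I_L)$.*

**Lemma A.3.** *If every point of $K$ is within distance $\epsilon$ of $F+\mathcal D$, where $F$ is a subspace and $\mathcal D$ is finite, then the minimax risk over $K$ is at most $C(\epsilon^2+\sigma^2(1+\dim F+\log|\mathcal D|))$.*

**Lemma A.4.** *If $\|A\|_{\rm op}\le1$, then $\mathcal B(AK)\le20\,\mathcal B(K)$.*

**Lemma A.5.** *Let $V_j\in8^{-j}K$ for $1\le j\le J$, and let $H=\sum_j2^jM(V_j)$. Then $\operatorname{tr}H(2I_n+H)^{-1}\le\mathcal B(K)$.*

**Lemma A.6.** *Let $k=C(1\vee\mathcal B(K))$ with $C$ large enough. There is an orthogonal projection $P$ with $\dim\ker P\le2k$, $\mathcal C(PK)\le k$, and $\max_{v\in K}\|Pv\|\le24k$.*

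For the last lemma, let $K=\operatorname{conv}\{x_1,\dots,x_N\}$. For probability vectors $q,\pi$, put $v(q)=\sum_iq_ix_i$ and
$$\Phi_{\tau,\pi}(g):=\max_q\big\{\langle g,v(q)\rangle-\tfrac12\|v(q)\|^2-\tau\,\mathrm{KL}(q\|\pi)\big\},\qquad\Psi(\tau):=\sup_\pi\mathbb E\,\Phi_{\tau,\pi}(g).$$

**Lemma A.7.** *If $\mathcal C(K)\le k$, then $\Psi(\tau)\le\Psi(2\tau)+19k(1+1/\tau)$ for all $\tau>0$.*

### A.2 Proofs of the Auxiliary Lemmas

*Proof of Lemma A.1.* The set $\widehat S=\{i:u_i>1/2\}$ satisfies $|\widehat S\triangle S|\le|S|/10$. By Hoeffding's inequality, with probability $1-o(1)$ every non-planted vertex has at most $0.6|S|$ neighbors in $S$. The vertices with at least $0.8|S|$ neighbors in $\widehat S$ then form the clique, or the set $T$ in the bipartite case. In the latter case, $S$ is the common neighborhood of $T$ with probability $1-o(1)$. ∎

*Proof of Lemma A.2.* Let $\phi_\nu$ be the density of $\mathcal N(\nu,I_L)$. On input $0$, sample from the density proportional to $(2\phi_0-\phi_\nu)_+$, by rejection from $\phi_0$. The error for a fair bit is at most
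$$\int(\phi_\nu-2\phi_0)_+\le\mathbb P\big(\mathcal N(\|\nu\|^2/2,\|\nu\|^2)>\log2\big)\le e^{-c\log^2m}.\qquad∎$$

*Proof of Lemma A.3.* Estimating the component in $F$ by its observation costs $\sigma^2\dim F$, so we may assume $F=\{0\}$. Let $v^*,\widehat v\in\mathcal D$ be closest to the mean and to $Y$, respectively. Then $\|\widehat v-v^*\|^2\le2\langle Y-v^*,\widehat v-v^*\rangle$. Thus $\|\widehat v-v^*\|$ is at most $2\epsilon$ plus twice the largest absolute value of $|\mathcal D|$ variables with law $\mathcal N(0,\sigma^2)$. ∎

*Proof of Lemma A.4.* Take independent $V,U,U'\in K$, where $U$ and $U'$ have the same law and attain $\mathcal C(K)$. Put $Z=U+V/2$. By (4),
$$\tfrac38\operatorname{tr}M(AV)\le\tfrac38\operatorname{tr}M(2AZ)\le\mathcal I(2AZ)-\mathcal I(AZ)\le\mathcal I(2AZ+AU')-\mathcal I(AU').$$
The right-hand side equals $I(Z;A(2Z+U')+\xi)$. Since $A$ is a contraction, this channel is a degraded version of $2Z+U'+\xi$. The right-hand side is therefore at most
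$$\mathcal I(2Z+U')-\mathcal I(U')\le\mathcal C(4K)-\mathcal C(K)\le\tfrac{15}2\mathcal B(K).\qquad∎$$

*Proof of Lemma A.5.* Let $(W_i)$ be an independent family consisting of $8^j$ copies of each $V_j$, and give each copy of $V_j$ the weight $a_i=2^{-j}$. With $M_i=M(W_i)$,
$$Z:=\sum_ia_iW_i\in K,\qquad\sum_ia_i^2M_i=H,\qquad\sum_ia_i^4\le1 .$$
Let $\xi_i=a_i\xi+(1-a_i^2)^{1/2}\zeta_i$ with independent standard Gaussian $\zeta_i$. Define
$$D_i=W_i-\mathbb E[W_i\mid W_i+\xi_i],\qquad D=\sum_ia_iD_i .$$
The vector $Z+\xi$ equals $a_i(W_i+\xi_i)$ plus a vector independent of $(W_i,\xi_i)$. Hence $\mathbb E[D\mid Z+\xi]=0$. Also $\mathbb EDZ^\top=H$, and therefore $\mathbb ED\xi^\top=-H$.

Fix $u\in\mathbb R^n$. The $D_i$ are independent given $\xi$, so $\mathbb E\operatorname{Var}(\langle u,D\rangle\mid\xi)\le u^\top Hu$. Next, expand $\mathbb E[\langle u,D\rangle\mid\xi]$ in Hermite polynomials. The constant term vanishes, and the linear term has squared $L_2$-norm $\|Hu\|^2$. Conditioning a function of $\xi_i$ on $\xi$ multiplies its part of degree $d$ by $a_i^d$. The terms of degree at least two thus have total norm at most
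$$\sum_ia_i^3(u^\top M_iu)^{1/2}\le\Big(\sum_ia_i^4\Big)^{1/2}(u^\top Hu)^{1/2}.$$
Altogether, $\mathbb EDD^\top\preceq2H+H^2$. With $B=(2I_n+H)^{-1}$, we conclude
$$0\le\mathbb E\|Z-\mathbb E[Z\mid Z+\xi]-BD\|^2\le\operatorname{tr}M(Z)-2\operatorname{tr}BH+\operatorname{tr}BH.\qquad∎$$

*Proof of Lemma A.6.* For invertible $A$, the law on $K$ that maximizes $\mathcal I(AV)$ is unique, because entropy is strictly concave and Gaussian convolution is injective. Both $\mathcal I(AV)$ and its gradient in $A$ are jointly continuous in $A$ and the law of $V$. By Danskin's theorem, $A\mapsto\mathcal C(AK)$ is continuously differentiable, with derivative given by the I-MMSE formula at the maximizer.

Let $\omega$ be the measure with density $2^j/(b\log8)$ on $(8^{-j-1},8^{-j}]$, $j\ge1$. Minimize
$$\Gamma(A):=\int\mathcal C(bAK)\,\omega(db)-\log|\det A|$$
over invertible contractions. The integrand and its derivative in $A$ are $O(b^2)$, so we may differentiate under the integral. A minimizer exists because $\Gamma\to\infty$ as $\det A\to0$. Since $\Gamma$ depends only on $A^\top A$, we can take $0\prec A\preceq I_n$.

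Let $V_b$ attain $\mathcal C(bAK)$, let $H=\int M(V_b)\,\omega(db)$, and let $F$ be the span of the eigenvectors of $A$ with eigenvalue below one. The derivative of $\Gamma((I_n+tE)A)$ at zero is $\operatorname{tr}E(H-I_n)$. The directions $E=-uu^\top$ and $E=P_F$ are feasible, so
$$H\preceq I_n,\qquad\dim F\le\operatorname{tr}H .$$
Now apply Lemma A.5 to $AK$, taking for $V_j$ the mixture of the $V_b$ over the $j$th interval, and let $J\to\infty$. Concavity of $M$, monotonicity of $H\mapsto\operatorname{tr}H(2I_n+H)^{-1}$, and Lemma A.4 give
$$\tfrac13\operatorname{tr}H\le\operatorname{tr}H(2I_n+H)^{-1}\le20\,\mathcal B(K).$$
Moreover, $P_{F^\perp}=P_{F^\perp}A$, so
$$\mathcal C(P_{F^\perp}K)\le\mathcal C(AK)\le64\,\mathcal C(AK/8)=64\int_0^{1/8}\operatorname{tr}M(V_b)\frac{db}b\le C\operatorname{tr}H .$$
Thus $\dim F\le k$ and $\mathcal C(P_{F^\perp}K)\le k$.

It remains to reduce the radius. Let $d=\lceil k\rceil$. Suppose that $P_{F^\perp}K$ contained $d$ points, each at distance more than $12d$ from the span of its predecessors. Together with the origin, they would span a simplex of volume at least $(12d)^d/d!\ge12^d$. For $V$ uniform on this simplex,
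$$\mathcal I(V)\ge d\log12-\tfrac d2\log(2\pi e)>k,$$
a contradiction. Projecting out at most $d-1$ further dimensions therefore leaves radius at most $24k$, and it does not increase $\mathcal C$. ∎

*Proof of Lemma A.7.* Fix $\pi$. Let $q_g$ be the maximizer in $\Phi_{\tau,\pi}(g)$, and put $V=v(q_g)$ and $u=g-V$. The map $g\mapsto V$ is the proximal map of a convex function, so $V$ and $u$ are 1-Lipschitz in $g$. The optimality condition reads $q_g(i)\propto\pi_i\exp(\langle u,x_i\rangle/\tau)$. By (4) and (5),
$$\mathbb E\|V-\mathbb EV\|^2=\operatorname{tr}M(V)+\mathbb E\big\|\mathbb E[V\mid V+\xi]-\mathbb EV\big\|^2\le4k.\tag{6}$$

Let $s=\lceil\tau\rceil$ and $a=s/\tau$. Given $g$, draw $J=(J_1,\dots,J_s)$ independently from $q_g$. Put $Z=\tau^{-1}\sum_ix_{J_i}\in aK$ and $W=Z+\xi$. We claim that $\iota:=I(g;J)\le6a^2k$.

Indeed, $\iota=I(g;W)+I(g;J\mid W)$, and $I(g;W)\le\mathcal C(aK)\le a^2k$. Given $W$, the joint density of $(g,J)$ is $\exp\langle u,Z\rangle$ times a function of $g$ and a function of $J$. Bound the conditional information by the symmetrized Kullback–Leibler divergence between this law and the product of its marginals. The two separate factors cancel, which leaves
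$$I(g;J\mid W)\le\mathbb E\langle u,Z-\mathbb E[Z\mid W]\rangle=\mathbb E\big\langle\mathbb E[u\mid J]-\mathbb Eu,\;Z-\mathbb E[Z\mid W]\big\rangle\le\sqrt{2\iota}\sqrt{2a^2k}$$
by (4) and (5). Hence $\iota\le a^2k+2a\sqrt{k\iota}$, and the claim follows.

By the chain rule, there is an $i\le s$ with $I(g;J_i\mid U)\le\iota/s$, where $U=(J_1,\dots,J_{i-1})$. If $\pi_U$ is the law of $J_i$ given $U$, this says that $\mathbb E\,\mathrm{KL}(q_g\|\pi_U)\le\iota/s$. Take $g'$ independent of $U$ as in (5), and use $q_g$ as a competitor in $\Phi_{2\tau,\pi_U}(g')$:
$$\Psi(2\tau)\ge\mathbb E\,\Phi_{2\tau,\pi_U}(g')\ge\mathbb E\,\Phi_{\tau,\pi}(g)-\mathbb E\langle g-g',V-\mathbb EV\rangle-2\iota/a .$$
By (5) and (6), the two subtracted terms sum to at most $\sqrt{8k\iota}+2\iota/a\le19ak$. Finally, $a\le1+1/\tau$. ∎

### A.3 Proof of Theorem 2.1

The upper bound is Theorem 2.3 with $N=16\vee5^n$. For the lower bound, suppose that an efficient algorithm has ratio $n^{1/2-2\delta}$, where we may assume $\delta<1/6$. Take a clique instance with $m=n$ and $\kappa=\lceil n^{1/2-\delta}\rceil$.

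**Step 1: the design.** Let $A\in\{\pm1\}^{I_1\times I_2}$ be the adjacency block, with $+1$ for an edge. Index the columns of $X$ by the three-element sets $e\subset I_2$, and put
$$X_{ie}=\prod_{j\in e}A_{ij},\qquad t=\binom{|T|}3,\qquad r=2,\qquad\sigma=\log n .$$
Since $t\asymp\kappa^3$, we have $n/t\to0$.

**Step 2: the minimax risk is small.** Let $W$ have $n'\in[n^{1/4},n]$ rows, each listing the values of a fixed family of at most $n^3$ distinct Walsh characters at an independent uniform point. Such a bounded orthonormal system has the restricted isometry property of order $s=\lfloor cn'/\log^4n\rfloor$ with probability $1-o(1)$ [9, Theorem 12.31]. In particular, $\|Wu\|\le2\sqrt{n'}\|u\|$ for all $s$-sparse $u$. Splitting a general $u$ into blocks of $s$ coordinates of decreasing size gives
$$\|Wu\|\le2\sqrt{n'}\,\|u\|+C\log^2n\,\|u\|_1.\tag{7}$$

Let $\beta$ satisfy (2). The rows of $A$ outside $S$ are uniform, so (7) bounds the corresponding part of $X\beta$ by $C\log^2n$. For $i\in S$, we have $A_{ij}=1$ on $T$, so
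$$(X\beta)_i=\tilde\beta_\emptyset+\sum_{f\ne\emptyset}\tilde\beta_f\prod_{j\in f}A_{ij},\qquad\tilde\beta_f:=\sum_{e:\,e\setminus T=f}\beta_e .$$
For $f\neq\emptyset$, the last sum has at most $|T|^2$ terms. The vector $(\tilde\beta_f)_{f\ne\emptyset}$ thus has $\ell_1$-norm at most $3$ and Euclidean norm at most $3|T|/\sqrt t\le C/\sqrt\kappa$. Now (7) with $n'=|S|$ bounds the non-constant part by $C\log^2n$.

Hence, with probability $1-o(1)$, every admissible mean lies within $C\log^2n$ of the line $\mathbb R1_S$. Lemma A.3 gives $R^*\le C\log^4n$.

**Step 3: the response.** Let $\beta^*$ be uniform on the triples inside $T$, so that $\Omega_t(\beta^*)=2$. Then $X\beta^*$ equals one on $S$, and orthogonality of the characters gives $\mathbb E\|X\beta^*-1_S\|^2\le n/t\to0$.

Take a clique vertex in $I_3$. Its edges to $I_1$ are independent of $A$. They are present on $S$ and are fair bits elsewhere. Apply Lemma A.2 with $\nu=1/\sigma$ to each of them and multiply by $\sigma$. Given $A$, the resulting vector $Y$ is within total variation $o(1)$ of $\mathcal N(1_S,\sigma^2I_n)$. With probability $1-o(1)$ over $A$, it is therefore also within $o(1)$ of $\mathcal N(X\beta^*,\sigma^2I_n)$.

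**Step 4: conclusion.** By (1), the risk of the algorithm is at most $Cn^{1/2-2\delta}\log^4n=o(\kappa)$. Its output on $Y$ thus satisfies $\|\widehat\mu-1_S\|^2\le|S|/40$ with probability $1-o(1)$. By Lemma A.1, this contradicts (PC). ∎

### A.4 Proof of Theorem 2.2

Part 1 is Theorem 2.3 with $N=2p$. For the lower bounds, take the $m\times m^6$ bipartite problem with $|S|=\lceil m^{1/3}\rceil$ and $|T|=m^2$. Let $L\ge1$ be an integer with $4^L\le\sqrt{\log m}$, let $r=\sigma=1$, and set
$$n=m+1,\qquad k=m^{3/4},\qquad b=\sqrt{kL},\qquad h_l=4^l\log m,\qquad\gamma_l=\sqrt{nh_l}/b .$$
We construct a design with minimax risk $O(k)$ that hides a mean of squared length about $kL$.

**Step 1: the forest.** For each of the $m^6$ right vertices, take a rooted tree of depth $L$ in which every node of depth $l-1$ has $e^{6h_l}$ children. The forest has at most $e^{10h_l}$ nodes of depth $l$. For a node $v$ of depth $l\ge1$, write $h_v=h_l$.

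The coordinates of $\beta$ are the leaves, so $\log p\le10h_L$. Given vectors $w_v\in\mathbb R^n$ for the non-root nodes, define $X$ by
$$X\beta=\frac1{\sqrt n}\sum_vc_v(\beta)\,w_v,\qquad c_v(\beta):=\frac k{\sqrt{h_v}}\sum_{x\text{ leaf below }v}\beta_x ,$$
where a leaf counts as lying below itself.

**Step 2: the reduction.** Draw a uniform unit vector $\theta_0\in\mathbb R^n$ and $Y\sim\mathcal N(b\theta_0,I_n)$. Put $y=Y/\|Y\|$ and $\eta=\langle\theta_0,y\rangle$. With probability $1-o(1)$, we have $|\eta|\le2b/\sqrt n$. Draw a uniform linear isometry $Q:\mathbb R^m\to y^\perp$.

Apply Lemma A.2 to every entry of the adjacency matrix, with
$$\nu_l=\gamma_l\sqrt{(1-\eta^2)/|S|},\qquad 1\le l\le L .$$
This is allowed because $\|\nu\|^2\le Cm^{-1/12}\log^2m$. For each right vertex $j$, we obtain vectors $z_{j1},\dots,z_{jL}\in\mathbb R^m$. Up to total variation $o(1)$, all of them are independent, with $z_{jl}\sim\mathcal N(\nu_l1_S\,1\{j\in T\},I_m)$.

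In the tree of $j$, choose a uniform root-to-leaf path. Give its node of depth $l$ the vector
$$w_v=Qz_{jl}+(\gamma_l\eta+\zeta_{jl})\,y,$$
where the $\zeta_{jl}$ are independent $\mathcal N(0,1)$. Give all other nodes independent $\mathcal N(0,I_n)$ vectors. Run the algorithm on $(X,Y)$.

**Step 3: the law of the instance.** Define the hidden direction
$$\theta:=\eta y+\sqrt{(1-\eta^2)/|S|}\;Q1_S .$$
Given $(Y,\eta)$, both $\theta$ and $\theta_0$ are uniform among the unit vectors that have inner product $\eta$ with $y$. Hence $Y-b\theta$ is standard Gaussian and independent of $\theta$.

Condition on $(Y,\eta,Q)$ with $|\eta|\le2b/\sqrt n$. For $j\in T$, the path node of depth $l$ has law $\mathcal N(\gamma_l\theta,I_n)$. For $j\notin T$, it has law $\mathcal N(\gamma_l\eta y,I_n)$. The latter shifts depend on $Y$, and we now show that they can be removed.

Shifting a uniformly chosen one of $B$ standard Gaussian vectors by a fixed vector of length $a$ creates $\chi^2$-divergence $(e^{a^2}-1)/B$. Here $a^2\le4h_l$ and $B=e^{6h_l}$, so the divergence is at most $m^{-8}$. Remove the shifts in the trees $j\notin T$ one depth at a time, starting at depth $L$. Once the deeper shifts are gone, the choice of the path node at depth $l$ affects only that depth, so the bound applies conditionally on the paths above it. By Pinsker's inequality, each depth costs total variation at most $(m^6m^{-8})^{1/2}=1/m$.

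Up to total variation $o(1)$, we may therefore assume that, for each node $v$ of depth $l$,
$$w_v=g_v+\gamma_l\theta\,1\{v\text{ lies on the path of some }j\in T\},$$
where the $g_v$ are independent standard Gaussian vectors, independent of $(Y,\eta,Q)$ and of these paths. In this model, $Y-b\theta$ is independent of $X$, $\theta$, and the paths.

Let $\beta^*$ be uniform on the $|T|$ leaves of these paths. Since $\sum_lk\gamma_l/\sqrt{nh_l}=kL/b=b$,
$$\mathbb E\|X\beta^*-b\theta\|^2=\sum_l\frac{k^2}{h_l|T|}\le m^{-1/2}.\tag{8}$$

**Step 4: the minimax risk is $O(k)$.** Let $\|\beta\|_1\le1$, and put $t_v=(k/h_v)\sum_{x\text{ below }v}|\beta_x|$. Along a path towards a leaf, $t_v$ shrinks by a factor of at least four at each step. Summing two geometric series gives
$$\sum_vh_v\min\{t_v^2,\sqrt{t_v}\}=k\sum_x|\beta_x|\sum_{v\text{ above }x}\min\{t_v,t_v^{-1/2}\}\le4k.\tag{9}$$
This bound does not grow with $L$, which is the source of the gap.

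Round $c_v(\beta)$ towards zero to $c_v'=\sqrt{h_v}\,i_v$ with $i_v\in\mathbb Z$. Since $|c_v(\beta)|\le\sqrt{h_v}\,t_v$, Inequality (9) yields
$$\|c(\beta)-c'\|^2\le4k,\qquad\sum_vh_v\sqrt{|i_v|}\le4k .$$
Also, $\|c(\beta)-c'\|_1\le\|c(\beta)\|_1\le k$. For large $m$, the number of possible vectors $c'$ is at most
$$e^{44k}\prod_v\sum_{i\in\mathbb Z}e^{-11h_v\sqrt{|i|}}\le e^{44k}\prod_v\big(1+3e^{-11h_v}\big)\le e^{45k}.$$

Let $G$ have columns $g_v$. Apply (3) to $\{u:\|u\|\le2\sqrt k,\ \|u\|_1\le k\}$ to get
$$\mathbb E\sup_\beta n^{-1/2}\|G(c(\beta)-c')\|\le2\sqrt k+Ck\sqrt{h_L/n}\le3\sqrt k .$$
The vector $X\beta-n^{-1/2}Gc(\beta)$ lies in $\mathbb R\theta$. By Markov's inequality and Lemma A.3, with probability at least $0.99$ we have $R^*+\log p\le C_1k$, where $C_1$ is universal.

**Step 5: conclusion.** Suppose that the ratio of the algorithm satisfies $\rho\le L/(4000C_1)$. Its risk is then at most $b^2/4000$ on the event of Step 4. By (8), the conditional law of $Y$ given $(X,\theta,\beta^*)$ is within expected total variation $o(1)$ of $\mathcal N(X\beta^*,I_n)$. Markov's inequality gives $\|\widehat\mu-b\theta\|\le b/10$ with probability at least $0.89-o(1)$. Since $\eta=o(1)$, this implies
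$$\Big\|\frac{\sqrt{|S|}}{b\sqrt{1-\eta^2}}\,Q^\top\widehat\mu-1_S\Big\|^2\le\frac{|S|}{40},$$
and Lemma A.1 recovers the biclique. The total running time is polynomial in $p\le m^{10\cdot4^L}$.

If $\rho$ is constant, a constant $L$ suffices, which contradicts (PB). For Part 3, take the largest $L$ with $4^L\le\sqrt{\log m}$. Then $L\ge\frac15\log\log p$ for large $m$, and the running time is $m^{O(\sqrt{\log m})}$. This contradicts (PB+) if $c\le1/(20000C_1)$. ∎

### A.5 Proof of Theorem 2.3

By scaling, let $\sigma=1$.

**Step 1: a bound for polytopes.** Let $K\ni0$ be the convex hull of $N$ points, and put $\ell=\log N$. We show that
$$\Lambda(K)\le C\Big(\mathcal B(K)\log\ell+\sqrt{\mathcal B(K)\,\ell}\Big).\tag{10}$$
A two-point prior gives $\mathcal B(K)\ge c\min\{1,\operatorname{diam}(K)^2\}$. If $\operatorname{diam}(K)\le1$, then (10) follows from $\Lambda(K)\le\operatorname{diam}(K)\sqrt{2\ell}$.

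Otherwise, take $P$ and $k\le C\mathcal B(K)$ from Lemma A.6. Splitting the maximum into orthogonal components gives $\Lambda(K)\le k+\Lambda(PK)$. Define $\Psi$ for the polytope $PK$. The uniform $\pi$ shows that $\Lambda(PK)\le\Psi(\tau)+\tau\ell$. On the other hand, Jensen's inequality gives
$$\Psi(\tau)\le\sup_\pi\tau\,\mathbb E\log\sum_i\pi_ie^{\langle g,Px_i\rangle/\tau}\le\frac{(24k)^2}{2\tau}.$$
Start from $\tau_0=k/\ell+\sqrt{k/\ell}$ and apply Lemma A.7 a total of $J=\lceil\log_2\ell\rceil$ times. Since $2^J\tau_0\ge k$,
$$\Lambda(PK)\le\tau_0\ell+19kJ+38k/\tau_0+288k\le C\big(k\log\ell+\sqrt{k\ell}\big).$$
This proves (10).

**Step 2: the constrained estimator.** Now let $K=\{X\beta:\Omega(\beta)\le r\}$. There is a polytope $K'$ with at most $N$ vertices and $K'\subset K\subset2K'$. Since $\mathcal B(4K')\le16R^*$, Inequality (10) gives
$$\Lambda(K)\le\Lambda(2K)\le\Lambda(4K')\le C\big(R^*\log\ell+\sqrt{R^*\ell}\big).$$
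The error $\Delta=X(\widehat\beta_r-\beta^*)$ lies in $2K$ and satisfies $\|\Delta\|^2\le\langle\varepsilon,\Delta\rangle$. Hence $\mathbb E\|\Delta\|^2\le2\Lambda(2K)$.

**Step 3: the penalized estimator.** Here $\lambda=2\Lambda(K)/r$. Let $\Omega^*$ be the dual norm, and let $D$ be the distance from $\varepsilon$ to $\{w:\Omega^*(X^\top w)\le\lambda\}$. For $\Delta=X(\widehat\beta^\lambda-\beta^*)$, the subgradient condition used in [13] gives
$$\|\Delta\|^2\le\langle\varepsilon,\Delta\rangle+\lambda\big(\Omega(\beta^*)-\Omega(\widehat\beta^\lambda)\big)\le D\|\Delta\|+2\lambda r .$$
Thus $\|\Delta\|^2\le D^2+8\Lambda(K)$.

If $v$ is the projection of $\varepsilon$ onto $K$, then
$$\langle\varepsilon,v\rangle-\tfrac12\|v\|^2=r\,\Omega^*(X^\top(\varepsilon-v))+\tfrac12\|v\|^2 .$$
This non-negative variable has mean $\Lambda(K)$, so it is at most $2\Lambda(K)$ with probability at least $1/2$. On that event, $D\le\|v\|\le2\sqrt{\Lambda(K)}$. Since $D$ is 1-Lipschitz in $\varepsilon$, Gaussian concentration yields $\mathbb ED^2\le C(\Lambda(K)+1)$. ∎

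### A.6 Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* Let $a=1-1/q\in(0,1/2)$. Fix $\alpha$ with $1/(1/2+a)<\alpha<1/(2a)$, and note that $\alpha>1$. Take the bipartite problem with $m=n$ and a small $\delta$. Apply Lemma A.2 with $\nu=1/\log n$ to all entries, and set one planted column aside as the response. Let $T$ now denote the remaining planted columns. Up to total variation $o(1)$,
$$X=G+\nu1_S1_T^\top,\qquad Y=\nu1_S+\xi,$$
with independent standard Gaussian $G$ and $\xi$. Here $p\asymp n^\alpha$ and $t:=|T|\asymp p^{1/2-\delta}$. Set $\sigma=1$ and $r=2t^{-a}$.

With probability $1-o(1)$, the columns of $G$ outside $T$ form a matrix with smallest singular value at least $\sqrt p/2$, and $\|G1_T/t\|\le2\sqrt{n/t}$. So there is a $\beta'$ supported outside $T$ with $G\beta'=G1_T/t$ and
$$\|\beta'\|_q\le p^{1/2-a}\|\beta'\|\le4p^{-a}\sqrt{n/t}\le t^{-a}.$$
The last step uses $\alpha(1/2+a)>1$ and that $\delta$ is small. Thus $\beta^*=1_T/t-\beta'$ is admissible, and $X\beta^*=\nu1_S$.

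Let $s=\lceil n^{1/2-3\delta}\rceil$. Removing the $s$ largest entries of an admissible $\beta$ leaves a vector with Euclidean norm at most $rs^{a-1/2}$ and $\ell_q$-norm at most $r$. Apply (3) to these remainders, cover the images of the $s$-sparse parts by $e^{Cs\log p}$ unit balls, and use Lemma A.3 with $F=\mathbb R1_S$. With probability at least $0.9$,
$$R^*\le C_q\big(s\log p+t^{-2a}ns^{2a-1}+(p/t)^{2a}\big).$$
As $\delta\to0$, the exponents of $n$ in the last two terms tend to $1/2-a(\alpha-1)$ and $\alpha a$, which are both below $1/2$. For small $\delta$, therefore, $R^*=O(s\log p)$. Ratio $n^\delta$ would give risk $o(\nu^2|S|)$, and Lemma A.1 applied to $\widehat\mu/\nu$ would contradict (PB). ∎

*Proof of Theorem 3.2.* We use that deleting the $s$ largest entries of a vector $u$ leaves squared norm at most $\|u\|_1^2/s$. Let $\Omega(\beta)\le8\kappa$. Keeping only the $\lceil\kappa^{4/3}\rceil$ rows and columns of largest norm changes $\beta$ by at most $C\kappa^{5/3}$ in squared Frobenius norm, and it does not increase the nuclear norm. Keeping then only the $\lceil\kappa^{1/3}\rceil$ largest singular values costs another $C\kappa^{5/3}$. Rounding the factors of the resulting matrices gives a 1-net of size $\exp(C\kappa^{5/3}\log d)$. By Lemma A.3,
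$$R^*\le C\kappa^{5/3}\log^3d .$$

Now take a clique instance with $m=d$. The matrix $\beta^*=1_S1_T^\top$ satisfies $\Omega(\beta^*)\le8\kappa$. Apply Lemma A.2 with $\nu=1/\sigma$ to the block $I_1\times I_2$ and multiply by $\sigma$. This produces $\beta^*+\varepsilon$ up to total variation $o(1)$.

With $\rho=d^{1/6-2\delta}$, Inequality (1) gives risk $o(\kappa^2)$. With probability $1-o(1)$, some column of $\widehat\mu$ indexed by $T$ is then within squared distance $o(\kappa)$ of $1_S$. Trying all columns in Lemma A.1 recovers the clique, which contradicts (PC). ∎
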